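\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\allowdisplaybreaks
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}\newcommand{\bk}{\mathbf k}\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}\newcommand{\bg}{\mathbf g}\newcommand{\bt}{\mathbf t}
\newcommand{\bff}{\mathbf f}\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}\newcommand{\bH}{\mathbf H}\newcommand{\bX}{\mathbf X}
\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
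\newcommand{\cQ}{\mathcal Q}\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}

\title{Sharp error estimates for the second-order decoupled MSAV scheme for the Cahn-Hilliard-Navier-Stokes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence rates of the second-order scheme of Li and Shen for the Cahn-Hilliard-Navier-Stokes system, which combines multiple scalar auxiliary variables (MSAV) with rotational pressure-correction. The results hold for smooth solutions in two and three dimensions, with no-slip boundary conditions and no restriction on the time step $\tau$. In $C^{1,1}$ domains the phase function, chemical potential, velocity, velocity gradient and pressure converge with order two at every positive time. In convex domains the same is true up to a factor $|\log\tau|^{1/2}$ for the last two quantities, and we characterize the cases in which this factor occurs in a polygon. The gradient of the intermediate velocity converges with order $7/4$, and we compute the leading constant. The estimates improve the known order $3/2$ of rotational pressure-correction even for the Stokes equations.
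\end{abstract}

\section{Introduction}
This paper is concerned with the accuracy of a decoupled time discretization of the Cahn-Hilliard-Navier-Stokes system
\begin{subequations}\label{model}
\begin{align}
\phi_t+\bu\cdot\nabla\phi=M\Delta\mu,\qquad \mu=-\Delta\phi+G'(\phi)&\quad\text{in }\Omega\times(0,T],\\
\bu_t+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla p=\mu\nabla\phi+\bff,\qquad \dv\bu=0&\quad\text{in }\Omega\times(0,T],\\
\partial_{\bn}\phi=\partial_{\bn}\mu=0,\qquad\bu=\mathbf 0&\quad\text{on }\Gamma\times(0,T].
\end{align}
\end{subequations}
Here $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with boundary $\Gamma$ and outward normal $\bn$, $G(\phi)=(1-\phi^2)^2/(4\epsilon^2)$, and $M,\nu,\epsilon>0$. The given body force $\bff$ may be zero. In that case the energy $\int_\Omega(\frac12|\bu|^2+\frac12|\nabla\phi|^2+G(\phi))$ decreases at the rate $M\|\nabla\mu\|^2+\nu\|\nabla\bu\|^2$.

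Li and Shen \cite{LS} introduced two linear, decoupled and unconditionally energy stable schemes for \eqref{model} with $\bff=\mathbf 0$. They proved first-order error estimates for their first-order scheme in two dimensions, and left the error analysis of their second-order scheme open. Decoupled schemes of higher order based on consistent splitting were proposed in \cite{LZSL}, where the first-order member is analyzed for $d=2,3$. Second-order estimates are known for coupled schemes \cite{DWWW,GW}. For a decoupled scheme, Sun, Xia and Zhang \cite{SXZ} obtained second-order estimates for the phase function and the velocity in a square with free-slip conditions.

With no-slip conditions the main obstacle is the projection step. The second-order scheme of \cite{LS} uses the rotational pressure-correction method of Timmermans, Minev and Van de Vosse \cite{TMV}. For the Stokes equations, Guermond and Shen \cite{GS} proved that this method has order $2$ for the velocity in $\ell^2(L^2)$, and order $3/2$ for the velocity in $\ell^2(H^1)$ and the pressure in $\ell^2(L^2)$. Normal mode analysis in special geometries \cite{BCM,PS} and computations in smooth domains indicate full second order, while computations in squares show a loss; see the discussion in \cite{GMS}. To our knowledge $3/2$ has remained the best proved order in general domains, and it is the order quoted in recent work such as \cite{KMKG}. Full second order has been proved for a different method, the consistent splitting scheme of \cite{HS}.

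Our purpose is to find the exact rates for the second-order scheme of \cite{LS}. Let $\tau$ be the time step and $t_n=n\tau$, and denote errors by $e$. We prove the following.
\begin{itemize}
\item[(i)] For every $\tau$ the scheme is uniquely solvable, and for smooth solutions
\[
\|e_\phi^n\|_{H^1}+\|e_\bu^n\|_{L^2}+t_n^{1/2}\|e_\mu^n\|_{H^1}\le C\tau^2,\qquad
t_n^{1/2}\|e_\bu^n\|_{H^1}+t_n\|e_p^n\|_{L^2/\R}\le C\Lambda\tau^2 .
\]
Here $\Lambda=1$ in $C^{1,1}$ domains and $\Lambda=(1+|\log\tau|)^{1/2}$ in arbitrary convex domains (Theorems \ref{thm:solv} and \ref{thm:main}).
\item[(ii)] In a convex polygon one can take $\Lambda=1$ if $\nabla p_t$ vanishes at the vertices. Otherwise the logarithm is present in both the velocity gradient and the pressure (Theorem \ref{thm:log}).
\item[(iii)] The gradient of the error of the intermediate velocity has $L^2$ norm $(2/(27\nu))^{1/4}\tau^{7/4}\|\partial_\bn p_t\|_{L^2(\Gamma)}$ to leading order (Theorem \ref{thm:74}).
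\end{itemize}

The proof compares the numerical solution with a corrected solution that satisfies the projection step exactly. The correction is a Stokes flow driven by the numerical slip velocity. The key point is that this slip is of size $\Lambda\tau^2$ in $H^{1/2}(\Gamma)$, although it is the trace of a boundary layer that is much larger in $H^1(\Omega)$. The use of corrected solutions for projection methods goes back at least to E and Liu \cite{EL}. We also use time weights in the manner of Heywood and Rannacher \cite{HR}, and the uniform inf-sup argument of Mardal, Sch\"oberl and Winther \cite{MSW}.

Section 2 fixes the notation and the hypotheses. Section 3 describes the scheme and proves its solvability. The error estimates are derived in Section 4, and their sharpness is shown in Section 5. A geometric construction is given in the appendix.

\section{Preliminaries}
Throughout, $\Omega$ is convex or of class $C^{1,1}$. We write $\|\cdot\|$, $\|\cdot\|_k$, $\|\cdot\|_{-1}$, $\|\cdot\|_{2,4}$ and $\|\cdot\|_\Gamma$ for the norms of $L^2$, $H^k$, $H^{-1}=(H^1_0)'$, $W^{2,4}$ and $L^2(\Gamma)$. Let
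\[
\bH=\{\bw\in L^2:\dv\bw=0,\ \bw\cdot\bn=0\},\qquad
\bX=\{\bw\in L^2:\dv\bw,\curl\bw\in L^2,\ \bw\cdot\bn=0\},
\]
and let $P_\bH$ be the orthogonal projection onto $\bH$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\Omega$, $T$, the parameters and the exact solution, but not on $\tau$ or the time index.

We use three known results. First, $\bX\subset H^1$ and
\begin{equation}\label{X}
\|\bw\|_1\lesssim\|\bw\|+\|\dv\bw\|+\|\curl\bw\|,\qquad\bw\in\bX
\end{equation}
(see \cite{GR,ABDG}). In particular $P_\bH$ is bounded on $H^1$, and the Neumann operator $A=-\Delta$ has domain $D(A)=\{\varphi\in H^2:\partial_\bn\varphi=0\}$. Second, every $z\in L^2$ of mean zero is the divergence of a field $\bw\in H_0^1$ with
\begin{equation}\label{Bog}
\|\bw\|_1\lesssim\|z\|,\qquad\|\bw\|\lesssim\|z\|_{(H^1)'}
\end{equation}
(the Bogovskii operator; see \cite{GHH,MSW}). In particular $\|\pi\|_{L^2/\R}\lesssim\|\nabla\pi\|_{-1}$. Third, in a bounded Lipschitz domain with connected boundary, every $H^1$ solution of the homogeneous Stokes equations satisfies
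\begin{equation}\label{FKV}
\|\bw\|\lesssim\|\bw\|_\Gamma .
\end{equation}
This follows from the $L^2$ theory of the Dirichlet problem \cite{FKV,MW}, and is needed only in convex domains.

Put $B=I+A$ and $\cV=D(B^{3/2})$, with $\|\varphi\|_\cV=\|B^{3/2}\varphi\|$. For every $s>0$,
\begin{equation}\label{interp}
\|\varphi\|_2\le s\|\varphi\|_\cV+C_s\|\varphi\|_1,\qquad\|\bw\|_{L^4}\le s\|\bw\|_1+C_s\|\bw\|.
\end{equation}
Since $H^2$ is an algebra, polynomials map $D(A)$ smoothly into itself.

For $\tau=T/N$, $N\ge2$, and any sequence $x^n$ we set
\[
\delta x^n=x^n-x^{n-1},\quad d_tx^n=\frac{\delta x^n}{\tau},\quad Dx^n=\frac{3d_tx^n-d_tx^{n-1}}2,\quad\bar x^n=2x^{n-1}-x^{n-2},
\]
and
\[
\sigma=\tfrac23\tau,\qquad h=(\nu\sigma)^{1/2},\qquad R=(I+h^2A)^{-1}.
\]

We assume that \eqref{model} has a solution with
\begin{equation}\label{reg}
\phi\in C^4([0,T];H^3),\qquad\bu\in C^4([0,T];H^2),\qquad p\in C^4([0,T];W^{2,4}).
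\end{equation}
We distinguish three cases, each with a closed subspace $\cQ\subset W^{2,4}$ that contains $p_t(t)$ for all $t$.
\begin{itemize}
\item[(a)] $\Omega$ is of class $C^{1,1}$. Then $\cQ=W^{2,4}$ and $\Lambda=1$.
\item[(b)] $\Omega$ is a convex polygon and $\nabla p_t(t)$ vanishes at its vertices for all $t$. Then $\cQ=\{z\in W^{2,4}:\nabla z=0\text{ at the vertices}\}$ and $\Lambda=1$.
\item[(c)] $\Omega$ is any convex domain. Then $\cQ=W^{2,4}$ and $\Lambda=(1+|\log\tau|)^{1/2}$.
\end{itemize}

\section{The MSAV scheme}
\subsection{The second-order scheme}
Fix $\gamma>0$, and let $F(\phi)=G(\phi)-\frac\gamma2\phi^2$ and $S(\phi)=(\int_\Omega F(\phi)+c_0)^{1/2}$ with $c_0>-|\Omega|\min F$. The auxiliary variables are $r(t)=S(\phi(t))$ and $q(t)=e^{-t/T}$. With $\xi^n=r^n/S(\bar\phi^n)$ and $\eta^n=e^{t_n/T}q^n$, the second-order scheme of \cite{LS} reads, for $n\ge2$,
\begin{subequations}\label{scheme}
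\begin{align}
&D\phi^n+\xi^n\bar\bu^n\cdot\nabla\bar\phi^n=M\Delta\mu^n,\label{s1}\\
&\mu^n=-\Delta\phi^n+\gamma\phi^n+\xi^nF'(\bar\phi^n),\label{s2}\\
&2S(\bar\phi^n)Dr^n=(F'(\bar\phi^n),D\phi^n)+(\mu^n,\bar\bu^n\cdot\nabla\bar\phi^n)-(\tilde\bu^n,\bar\mu^n\nabla\bar\phi^n),\label{s3}\\
&\frac{3\tilde\bu^n-4\bu^{n-1}+\bu^{n-2}}{2\tau}+\eta^n\bar\bu^n\cdot\nabla\bar\bu^n-\nu\Delta\tilde\bu^n+\nabla p^{n-1}=\xi^n\bar\mu^n\nabla\bar\phi^n+\bff(t_n),\label{s4}\\
&\tilde\bu^n-\bu^n=\sigma\nabla(\delta p^n+\nu\dv\tilde\bu^n),\label{s5}\\
&Dq^n=-q^n/T+e^{t_n/T}(\bar\bu^n\cdot\nabla\bar\bu^n,\tilde\bu^n),\label{s6}
\end{align}
\end{subequations}
with $\phi^n,\mu^n\in D(A)$, $\tilde\bu^n\in H_0^1$, $\bu^n\in\bH$ and $p^n\in L^2/\R$.

At level $0$ we take the exact values. Level $1$ is computed by the first-order scheme of \cite{LS}. This is \eqref{scheme} with backward Euler differences, with the extrapolations replaced by the values at level $0$, and with \eqref{s5} replaced by $\tilde\bu^1-\bu^1=\tau\nabla\delta p^1$. After that step we reset $\mu^1=-\Delta\phi^1+G'(\phi^1)$. We write $e_\phi^n=\phi^n-\phi(t_n)$, and similarly $e_\mu^n,e_\bu^n,e_p^n,e_r^n,e_q^n$, and $\tilde e_\bu^n=\tilde\bu^n-\bu(t_n)$.

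\subsection{Unique solvability}
Solvability was proved in \cite{LS} for small $\tau$. Their energy identity gives it for all $\tau$.

\begin{theorem}\label{thm:solv}
For every $\tau$, the starting step and each step of \eqref{scheme} have a unique solution.
\end{theorem}
\begin{proof}
For given $(r^n,q^n)$, equations \eqref{s1}, \eqref{s2} and \eqref{s4} are coercive problems. Their solutions $\phi^n\in D(A^2)$, $\mu^n\in D(A)$, $\tilde\bu^n\in H^1_0$ are affine in $(r^n,q^n)$. Then \eqref{s3} and \eqref{s6} form a $2\times2$ linear system, so it suffices to prove uniqueness.

The difference $(\phi,\mu,\tilde\bu,r,q)$ of two solutions satisfies the homogeneous equations, in which each time difference becomes multiplication by $1/\sigma$. Test \eqref{s1}, \eqref{s2}, \eqref{s3}, \eqref{s4}, \eqref{s6} with $\mu$, $-\phi/\sigma$, $r/S(\bar\phi^n)$, $\tilde\bu$, $q$, and add. The coupling terms cancel, and
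\[
\sigma^{-1}\big(\|\nabla\phi\|^2+\gamma\|\phi\|^2+2r^2+\|\tilde\bu\|^2+q^2\big)+M\|\nabla\mu\|^2+\nu\|\nabla\tilde\bu\|^2+q^2/T=0 .
\]
So the difference is zero. Finally \eqref{s5} determines $\bu^n=P_\bH\tilde\bu^n\in H^1$ and $p^n$. For the starting step, replace $\sigma$ by $\tau$.
\end{proof}

\subsection{An equivalent form}
Let $\psi=\delta p^n+\nu\dv\tilde\bu^n$. By \eqref{s5}, $\sigma\Delta\psi=\dv\tilde\bu^n$ and $\partial_\bn\psi=0$, so $\psi=R\delta p^n$. Put $\mathcal C=-\Delta+\nabla\dv$. This operator annihilates gradients, and $\langle\mathcal C\bv,\bw\rangle=(\curl\bv,\curl\bw)$ on $H^1_0$. Also, \eqref{s1} gives $(F'(\bar\phi^n),D\phi^n)=-M(AF'(\bar\phi^n),\mu^n)$, because $\bar\bu^n\in\bH$. Hence \eqref{scheme} can be written as
\begin{equation}\label{form}
\begin{aligned}
&D\phi^n+MB^2\phi^n=\cN_\phi^n,\qquad\mu^n=\cN_\mu^n,\qquad Dr^n+r^n=\cN_r^n,\qquad Dq^n+q^n=\cN_q^n,\\
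&D\bu^n+\nu\mathcal C\tilde\bu^n+\nabla p^n=\cN_\bu^n+\bff(t_n),\qquad\tilde\bu^n=\bu^n+\sigma\nabla R\delta p^n .
\end{aligned}
\end{equation}
Here $\cN^n=\cN(t_n,Z^n)$ with $Z^n=(\phi^n,\mu^n,\tilde\bu^n,r^n,q^n;\bar\phi^n,\bar\mu^n,\bar\bu^n)$ and
\begin{align*}
\cN_\phi&=M((2-\gamma)A+I)\phi-rS(\bar\phi)^{-1}\big(\bar\bu\cdot\nabla\bar\phi+MAF'(\bar\phi)\big),\\
\cN_\mu&=(A+\gamma)\phi+rS(\bar\phi)^{-1}F'(\bar\phi),\\
\cN_\bu&=rS(\bar\phi)^{-1}\bar\mu\nabla\bar\phi-e^{t/T}q\dv(\bar\bu\otimes\bar\bu),\\
\cN_r&=r+(2S(\bar\phi))^{-1}\big[(\mu,\bar\bu\cdot\nabla\bar\phi-MAF'(\bar\phi))-(\tilde\bu,\bar\mu\nabla\bar\phi)\big],\\
\cN_q&=(1-1/T)q+e^{t/T}(\bar\bu\cdot\nabla\bar\bu,\tilde\bu).
\end{align*}
The exact solution satisfies the corresponding differential equations with the argument $Z(t)=(\phi,\mu,\bu,r,q;\phi,\mu,\bu)(t)$. We regard $Z$ as an element of
\[
\mathcal Z=D(A)\times L^2\times L^4\times\R\times\R\times D(A)\times L^2\times(H^1\cap\bH).
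\]
H\"older's inequality and $H^1\subset L^4$ give the following properties.
\begin{itemize}
\item[(N1)] $(\cN_\phi,\cN_\mu,\cN_\bu,\cN_r,\cN_q)$ is a smooth map from $[0,T]\times\mathcal Z$ to $L^2\times L^2\times H^{-1}\times\R^2$. Its derivatives are bounded on bounded sets, and it is linear in the first five entries of $Z$.
\item[(N2)] $\cN_\phi$ and $\cN_\bu$ do not involve $\tilde\bu$, and they satisfy (N1) with $\bar\bu$ measured in $L^4$.
\end{itemize}

\section{Error estimates}
We prove a linear stability estimate, analyze the boundary layer of the projection step, construct the corrected solution, and then treat the nonlinear terms. There are only finitely many steps $\tau=T/N$ above any fixed threshold, and the errors are finite for each of them by Theorem \ref{thm:solv}. We may therefore assume from now on that $\tau$ is small.

\subsection{Linear stability}
On $L^2$ define the symmetric nonnegative form and its seminorm
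\[
[\pi,\pi']=-\sigma(\pi,\Delta R\pi')=\nu^{-1}(\pi,(I-R)\pi'),\qquad
|\pi|_\sigma^2=[\pi,\pi]=\sigma\|\nabla R\pi\|^2+\nu\sigma^2\|\Delta R\pi\|^2 .
\]
By the spectral theorem, $|\pi|_\sigma^2\le\min(\nu^{-1}\|\pi\|^2,\sigma\|\nabla\pi\|^2)$. We also have
\begin{equation}\label{infsup}
\nabla\pi=\bk_1+\bk_2\quad\Longrightarrow\quad|\pi|_\sigma\lesssim\|\bk_1\|_{-1}+\tau^{1/2}\|\bk_2\| .
\end{equation}
Indeed, \eqref{Bog} provides $\bw\in H_0^1$ with $\dv\bw=\Delta R\pi$, $\|\bw\|_1\lesssim\|\Delta R\pi\|\lesssim\sigma^{-1}|\pi|_\sigma$ and $\|\bw\|\lesssim\|\nabla R\pi\|\le\sigma^{-1/2}|\pi|_\sigma$. Then $|\pi|_\sigma^2=\sigma\langle\bk_1+\bk_2,\bw\rangle$ gives \eqref{infsup}.

\begin{lemma}\label{lem:lin}
Let $\bv^n\in\bH$, $\tilde\bv^n\in H_0^1$ and $\pi^n\in L^2$ satisfy
\begin{equation}\label{lin}
D\bv^n+\nu\mathcal C\tilde\bv^n+\nabla\pi^n=\bk^n,\qquad\tilde\bv^n=\bv^n+\sigma\nabla R\delta\pi^n,\qquad2\le n\le m.
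\end{equation}
Put
\[
\cA=\|\bv^0\|^2+\|\bv^1\|^2+\tau|\pi^1|_\sigma^2+\tau\sum_{n=2}^m\|\bk^n\|_{-1}^2,\qquad
\mathcal F=\tau\sum_{n=3}^mt_n^2\|d_t\bk^n\|_{-1}^2 .
\]
Then
\begin{align}
\|\bv^m\|^2+\tau\sum_{n=2}^m\|\tilde\bv^n\|_1^2&\lesssim\cA,\label{lin1}\\
t_m^2\|d_t\bv^m\|^2+\tau\sum_{n=3}^mt_n^2\|d_t\tilde\bv^n\|_1^2&\lesssim\cA+\mathcal F.\label{lin2}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1.} Since $\dv\tilde\bv^n=\sigma\Delta R\delta\pi^n$, we have $\langle\nabla\pi^n,\tilde\bv^n\rangle=[\pi^n,\delta\pi^n]$ and $\nu\|\dv\tilde\bv^n\|^2\le|\delta\pi^n|_\sigma^2$. Moreover $(D\bv^n,\tilde\bv^n)=(D\bv^n,\bv^n)$. Let
\[
E^n=\tfrac12\|\bv^n\|^2+\tfrac12\|2\bv^n-\bv^{n-1}\|^2+\tau|\pi^n|_\sigma^2 .
\]
Test \eqref{lin} with $2\tau\tilde\bv^n$ and use the identity $2(3a-4b+c,a)=|a|^2+|2a-b|^2-|b|^2-|2b-c|^2+|a-2b+c|^2$. This gives
\[
\delta E^n+2\nu\tau\|\curl\tilde\bv^n\|^2+\tau|\delta\pi^n|_\sigma^2\le2\tau\langle\bk^n,\tilde\bv^n\rangle .
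\]
As $\|\nabla\bw\|^2=\|\curl\bw\|^2+\|\dv\bw\|^2$ on $H^1_0$, we obtain
\begin{equation}\label{E1}
\delta E^n+c\tau\big(\|\tilde\bv^n\|_1^2+|\delta\pi^n|_\sigma^2\big)\le C\tau\|\bk^n\|_{-1}^2 .
\end{equation}
Summation proves \eqref{lin1}, and also $\max_nE^n+\tau\sum_{n=2}^m|\delta\pi^n|_\sigma^2\lesssim\cA$.

\emph{Step 2.} Put $\by^n=d_t\bv^n$, $\tilde\by^n=d_t\tilde\bv^n$, $\varpi^n=d_t\pi^n$, and
\[
a_n=\|\tilde\bv^n\|_1+|\pi^n|_\sigma+\|\bk^n\|_{-1}\quad(n\ge2),\qquad b_n=\|\tilde\by^n\|_1+|\delta\varpi^n|_\sigma\quad(n\ge3).
\]
Step 1 shows that $\tau^2(\|\by^1\|^2+\|\by^2\|^2)+\tau\sum_n(\tau b_n)^2\lesssim\cA$. Testing \eqref{lin} with $\tilde\by^n$ gives, for $n\ge3$,
\begin{equation}\label{E2}
\tfrac54\|\by^n\|^2-\tfrac14\|\by^{n-1}\|^2\le(D\bv^n,\by^n)\le Ca_nb_n .
\end{equation}
By \eqref{infsup}, for $n\ge2$,
\begin{equation}\label{E3}
|\pi^n|_\sigma\lesssim\|\tilde\bv^n\|_1+\|\bk^n\|_{-1}+\tau^{1/2}(\|\by^n\|+\|\by^{n-1}\|).
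\end{equation}
Use \eqref{E3}, and then \eqref{E2} multiplied by $\tau^2$, to get
\[
\tau\sum_na_n^2\lesssim\cA+\tau^2\sum_n\|\by^n\|^2\lesssim\cA+\cA^{1/2}\Big(\tau\sum_na_n^2\Big)^{1/2}.
\]
Hence $\tau\sum_na_n^2\lesssim\cA$.

\emph{Step 3.} Let $\cB=\tau\sum_{n=3}^mt_n^2b_n^2$. Multiply \eqref{E2} by $\tau t_n$ and sum, using $t_{n+1}\le2t_n$. Then
\begin{equation}\label{E4}
\tau\sum_{n=1}^mt_n\|\by^n\|^2\lesssim\cA+(\cA\cB)^{1/2}.
\end{equation}
For $n\ge3$ the triple $(\by,\tilde\by,\varpi)$ solves \eqref{lin} with source $d_t\bk^n$. Its energy $\hat E^n$ satisfies $\tau^2\hat E^2\lesssim\cA$ by Step 1, and \eqref{E3} applied to it gives
\[
\tau^2t_n|\varpi^n|_\sigma^2\lesssim\tau(\tau b_n)(t_nb_n)+\tau t_n^2\|d_t\bk^n\|_{-1}^2+\tau t_n\sum_{j=n-2}^n\|\by^j\|^2 .
\]
Together with \eqref{E4}, this yields $\tau\sum_{n=2}^mt_n\hat E^n\lesssim\cA+\mathcal F+(\cA\cB)^{1/2}$. Now multiply \eqref{E1} for $(\by,\tilde\by,\varpi)$ by $t_n^2$ and sum:
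\[
t_m^2\hat E^m+\cB\lesssim\tau^2\hat E^2+\tau\sum_{n=2}^{m-1}t_n\hat E^n+\mathcal F\lesssim\cA+\mathcal F+(\cA\cB)^{1/2}.
\]
Young's inequality gives \eqref{lin2}.
\end{proof}

\begin{rem}\label{rem:par}
With the pressure terms deleted, the same proof applies to $Dx^n+\mathcal Lx^n=k^n$ for any symmetric coercive $\mathcal L$ in a Gelfand triple. We use this for $\mathcal L=1$ on $\R$, and for $\mathcal L=MB^2$ with test functions $Bx$. In the latter case the norms $\|\cdot\|$ and $\|\cdot\|_1$ in Lemma \ref{lem:lin} become $\|\cdot\|_1$ and $\|\cdot\|_\cV$, and the source may be measured in $L^2$.
\end{rem}

\subsection{The numerical slip}
By \eqref{form}, $\bu^n=-\sigma\nabla R\delta p^n$ on $\Gamma$. For $z\in L^2$ we have $\nabla Rz\in\bX$, so we can define $\cW z\in H^1\cap\bH$ and a mean-zero pressure $\cP z$ by
\[
-\nu\Delta\cW z+\nabla\cP z=0,\qquad\dv\cW z=0,\qquad\cW z=\nabla Rz\ \text{ on }\Gamma .
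\]
The norm $\|\cW z\|_1+\|\cP z\|$ is bounded by a constant times the $H^1$ norm of any extension of the boundary data. In particular, \eqref{X} gives
\begin{equation}\label{crude}
\sigma\big(\|\nabla Rz\|_1+\|\cW z\|_1\big)\lesssim\|z\| .
\end{equation}
For smooth $z$ we need much better bounds. Let $\rho$ be the distance to $\Gamma$, and let $\theta=e^{-\rho/h}$. The following lemma supplies a regular substitute for the inward normal $\nabla\rho$. It is proved in the appendix.

\begin{lemma}\label{lem:normal}
There is a field $\ba$, depending on $h$, with $|\ba|\le1$ and Lipschitz on $\overline\Omega$ (in case (b), away from the vertices), such that for all $z\in\cQ$, with $\bg=\nabla z$,
\[
\big\||\bg||\nabla\ba|\big\|+h^{-1}\big\|\theta|\bg||\ba-\nabla\rho|\big\|+h^{-1/2}\big\||\bg||\ba+\bn|\big\|_\Gamma\lesssim\Lambda\|z\|_{2,4}.
\]
\end{lemma}

\begin{lemma}\label{lem:slip}
Let $z\in\cQ$, $\bg=\nabla z$, $\bg_{\rm tan}=\bg-(\bg\cdot\bn)\bn$ and $K=\Lambda\|z\|_{2,4}$. Then
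\begin{align}
\|\cW z\|_1+\|\cP z\|+\|\nabla Rz\|_{L^4}&\lesssim K,\label{slip1}\\
\|\nabla Rz-\bg_{\rm tan}\|_\Gamma&\lesssim Kh^{1/2},\label{slip2}\\
\|\cW z\|+\|\nabla Rz\|&\lesssim\|z\|_{2,4},\label{slip3}\\
\big|\,\|\nabla^2Rz\|-(2h)^{-1/2}\|\partial_\bn z\|_\Gamma\big|&\lesssim K.\label{slip4}
\end{align}
\end{lemma}
\begin{proof}
We use the trace inequality $\|w\|_\Gamma\lesssim h^{1/2}(h^{-1}\|w\|+\|\nabla w\|)$.

\emph{Step 1: the amplitude of the layer.} Let $\kappa=\bg\cdot\ba$. By Lemma \ref{lem:normal}, $\|\kappa\|_1+\|\kappa\ba\|_1\lesssim K$ and $\|\kappa\ba-(\bg\cdot\bn)\bn\|_\Gamma\lesssim Kh^{1/2}$. Let $\zeta\in H^1$ solve
\[
\zeta-h^2\Delta\zeta=0,\qquad\partial_\bn\zeta=(\bg-\kappa\ba)\cdot\bn .
\]
Testing with $\zeta$ gives $h^{-1}\|\zeta\|+\|\nabla\zeta\|\lesssim Kh$, and hence $\|\Delta\zeta\|\lesssim K$. Put $\bY=\kappa\ba+\nabla\zeta$. Then $\bg-\bY\in\bX$, and its divergence and curl are $O(K)$ in $L^2$. By \eqref{X} and Lemma \ref{lem:normal},
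\begin{equation}\label{Y}
\|\bY\|_1+\|\nabla\zeta\|_1+h^{-1}\|\theta(\bY-\kappa\nabla\rho)\|\lesssim K .
\end{equation}
Since $\nabla\theta=-h^{-1}\theta\nabla\rho$ and $|\nabla\rho|=1$ almost everywhere, it follows that
\begin{equation}\label{gradY}
\big\|\nabla(\theta\bY)+h^{-1}\theta\kappa\,\nabla\rho\otimes\nabla\rho\big\|\lesssim K,\qquad
\|\dv(\theta\bY)+h^{-1}\theta\kappa\|+\|\curl(\theta\bY)\|\lesssim K .
\end{equation}

\emph{Step 2: the remainder.} As $\theta=1$ on $\Gamma$, we can write
\begin{equation}\label{decomp}
\nabla Rz=\bg-\theta\bY+\bv\qquad\text{with }\bv\in\bX .
\end{equation}
On $\bX$ let $a_h(\bv,\bw)=h^{-2}(\bv,\bw)+(\dv\bv,\dv\bw)+(\curl\bv,\curl\bw)$. Taking the gradient of $Rz-h^2\Delta Rz=z$ shows that $a_h(\nabla Rz,\bw)=h^{-2}(\bg,\bw)$ for all $\bw\in\bX$. Therefore, by \eqref{gradY},
\begin{align*}
a_h(\bv,\bw)&=h^{-2}(\theta\bY,\bw)-h^{-1}(\theta\kappa,\dv\bw)+O(K)\,a_h(\bw,\bw)^{1/2}\\
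&=h^{-2}\big(\theta(\bY-\kappa\nabla\rho),\bw\big)+h^{-1}(\theta\nabla\kappa,\bw)+O(K)\,a_h(\bw,\bw)^{1/2}.
\end{align*}
In the second line we integrated by parts, using $\bw\cdot\bn=0$. By \eqref{Y} the right side is $O(K)\,a_h(\bw,\bw)^{1/2}$. Taking $\bw=\bv$ and using \eqref{X}, we find
\[
h^{-1}\|\bv\|+\|\bv\|_1\lesssim K .
\]

\emph{Step 3: the first three bounds.} The field $\bg-\bY+\bv$ has the same trace as $\nabla Rz$, and its $H^1$ norm is $O(K)$. This and \eqref{decomp} give \eqref{slip1}. On $\Gamma$,
\[
\nabla Rz-\bg_{\rm tan}=\big((\bg\cdot\bn)\bn-\kappa\ba\big)-\nabla\zeta+\bv ,
\]
so the trace inequality gives \eqref{slip2}. Next, $\|\nabla Rz\|\le\|\nabla z\|$. The bound for $\|\cW z\|$ follows from \eqref{slip1} in cases (a) and (b), and from \eqref{FKV}, \eqref{slip2} and $\Lambda h^{1/2}\lesssim1$ in case (c). This proves \eqref{slip3}.

\emph{Step 4: the size of the layer.} Let $x=(2/h)^{1/2}\|\theta\kappa\|$ and $y=\|\partial_\bn z\|_\Gamma$. By \eqref{decomp} and \eqref{gradY}, $\|\nabla^2Rz\|=(2h)^{-1/2}x+O(K)$. Consider the identity
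\[
\int_\Gamma\kappa\,\bY\cdot\bn=-\frac2h\int_\Omega\theta^2\kappa\,\bY\cdot\nabla\rho+\int_\Omega\theta^2(\nabla\kappa\cdot\bY+\kappa\dv\bY).
\]
On $\Gamma$ we have $\bY\cdot\bn=\partial_\bn z$ and $\kappa=-\partial_\bn z+\bg\cdot(\ba+\bn)$, so the left side is $-y^2+O(Kh^{1/2}y)$. By \eqref{Y}, the right side is $-x^2+O(Kh^{1/2}x+K^2h)$. Thus $|x^2-y^2|\lesssim Kh^{1/2}(x+y)+K^2h$. This implies $|x-y|\lesssim Kh^{1/2}$, which proves \eqref{slip4}.
\end{proof}

\subsection{A corrected solution}
Extend $p$ to $t<0$ by its Taylor polynomial of degree four at $t=0$, and set
\[
z^n=p(t_n)-p(t_{n-1})\in\cQ,\qquad\bW^n=\sigma\cW z^n,\qquad\Pi^n=\sigma\cP z^n .
\]
The corrected pressure and velocities are
\begin{equation}\label{corr}
P^n=p(t_n)-\Pi^n,\qquad\bU^n=\bu(t_n)-\sigma\cW\delta P^n,\qquad\tilde\bU^n=\bU^n+\sigma\nabla R\delta P^n .
\end{equation}
By construction $\bU^n\in H^1\cap\bH$ and $\tilde\bU^n\in H_0^1$, so the projection step holds exactly.

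We have $\|d_t^jz^n\|_{2,4}\lesssim\tau$ for $j\le3$. Lemma \ref{lem:slip} therefore gives, for $j\le2$,
\begin{equation}\label{Wb}
\begin{aligned}
\|d_t^j\bW^n\|+\sigma\|d_t^j\nabla Rz^n\|&\lesssim\tau^2,\\
\|d_t^j\bW^n\|_1+\|d_t^j\Pi^n\|+\sigma\|d_t^j\nabla Rz^n\|_{L^4}&\lesssim\Lambda\tau^2,
\end{aligned}
\end{equation}
and $\|d_t^j\delta\Pi^n\|\lesssim\Lambda\tau^3$. Since $\delta P^n=z^n-\delta\Pi^n$, \eqref{crude} yields
\begin{equation}\label{Uexp}
\bU^n=\bu(t_n)-\bW^n+O(\Lambda\tau^3),\qquad\tilde\bU^n=\bu(t_n)-\bW^n+\sigma\nabla Rz^n+O(\Lambda\tau^3).
\end{equation}
The remainders are bounded in $H^1$, together with their first two difference quotients.

Let $Z_*^n$ be formed like $Z^n$ from the sequences $\phi(t_n)$, $\mu(t_n)$, $\tilde\bU^n$, $r(t_n)$, $q(t_n)$ and $\bU^n$.

\begin{lemma}\label{lem:cons}
These sequences and $P^n$ satisfy \eqref{form} up to defects that are $O(\tau^2)$, together with their first difference quotients. The defects are measured in $L^2$ for the $\phi$-equation, in $H^1$ for the $\mu$-equation, and in $H^{-1}$ for the momentum equation. Moreover $Z_*^n$ and $d_tZ_*^n$ are bounded in $\mathcal Z$.
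\end{lemma}
\begin{proof}
By \eqref{reg}, the truncation errors of $D$ and of the extrapolation are $O(\tau^2)$, and so are their difference quotients. This settles the $\mu$-equation, and the left sides of the equations for $\phi$, $r$ and $q$.

In the momentum equation, $\mathcal C\tilde\bU^n=-\Delta\bU^n$ and $-\nu\Delta\bW^n+\nabla\Pi^n=0$. Hence, in $H^{-1}$,
\[
D\bU^n+\nu\mathcal C\tilde\bU^n+\nabla P^n=D\bu(t_n)-\nu\Delta\bu(t_n)+\nabla p(t_n)-D\bW^n+O(\Lambda\tau^3).
\]
By \eqref{Wb} and \eqref{Uexp}, this differs from $(\bu_t-\nu\Delta\bu+\nabla p)(t_n)$ by $O(\tau^2)$, and the same holds after applying $d_t$.

It remains to compare $\cN(t_n,Z_*^n)$ with $\cN(t_n,Z(t_n))$. The difference $Z_*^n-Z(t_n)$ and its difference quotient are $O(\Lambda\tau^2)$ in $\mathcal Z$. They are $O(\tau^2)$ if the two velocity entries are measured in $L^2$. Expand $\cN$ about $Z(t_n)$. By (N1), the quadratic remainder and its difference quotient are $O(\Lambda^2\tau^4)$. The linear operator $\partial_Z\cN(t,Z(t))$ and its time derivative remain bounded when the velocity entries are measured in $L^2$. This is because $\bu,\nabla\phi\in C^1([0,T];L^\infty)$ and $(\bu\cdot\nabla\bw,\bu)=-(\bu\cdot\nabla\bu,\bw)$. So the linear term and its difference quotient are $O(\tau^2)$.
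\end{proof}

\subsection{The main estimates}
\begin{lemma}\label{lem:start}
The starting step satisfies $\|\nabla e_p^1\|\lesssim\tau$ and
\[
\|e_\phi^1\|_1+\|e_\bu^1\|+\|\tilde e_\bu^1\|+|e_r^1|+|e_q^1|+\tau^{1/2}\big(\|e_\phi^1\|_\cV+\|e_\mu^1\|_1+\|e_\bu^1\|_1\big)\lesssim\tau^2 .
\]
\end{lemma}
\begin{proof}
Let $a=\tau+|e_r^1|+|e_q^1|$, so that $|\xi^1-1|+|\eta^1-1|\lesssim a$. By \eqref{reg}, the function $\bu\cdot\nabla\phi+MAF'(\phi)$ lies in $C^1([0,T];H^1)$, and $\bu\cdot\nabla\bu$, $\mu\nabla\phi$, $\nabla p$ lie in $C^1([0,T];L^2)$. Hence
\[
\|\tau^{-1}e_\phi^1+MA(A+\gamma)e_\phi^1\|_1+\|\tau^{-1}\tilde e_\bu^1-\nu\Delta\tilde e_\bu^1\|\lesssim a .
\]
By the spectral theorem,
\[
\|e_\phi^1\|_1+\|\tilde e_\bu^1\|+\tau^{1/2}(\|e_\phi^1\|_\cV+\|\tilde e_\bu^1\|_1)\lesssim\tau a .
\]
In particular, before it is reset, the chemical potential has error $O(a)$ in $L^2$. The two scalar equations, with right sides written as in $\cN_r$ and $\cN_q$, then give $|e_r^1|+|e_q^1|\lesssim\tau a$. So $a\lesssim\tau$. The remaining bounds follow from $e_\bu^1=P_\bH\tilde e_\bu^1$, from $\tau\nabla\delta p^1=(I-P_\bH)\tilde e_\bu^1$, and from $\|e_\mu^1\|_1\lesssim\|e_\phi^1\|_\cV$ for the reset value.
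\end{proof}

Now put $\bv^n=\bu^n-\bU^n$, $\tilde\bv^n=\tilde\bu^n-\tilde\bU^n$, $\pi^n=p^n-P^n$ and, for $n\ge2$,
\[
\alpha_n=\|e_\phi^n\|_1+\|\bv^n\|+|e_r^n|+|e_q^n|,\qquad\beta_n=\|e_\phi^n\|_\cV+\|\tilde\bv^n\|_1 .
\]

\begin{proposition}\label{prop}
For $2\le m\le N$,
\[
\alpha_m+\Big(\tau\sum_{n=2}^m\beta_n^2\Big)^{1/2}+t_m^{1/2}\beta_m+t_m\|\pi^m\|_{L^2/\R}\lesssim\tau^2 .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cons}, $(\bv,\tilde\bv,\pi)$ solves \eqref{lin}, and $e_\phi,e_r,e_q$ solve the equations of Remark \ref{rem:par}. The sources $\bk^n,k_\phi^n,k_r^n,k_q^n$ are the components of $\cN(t_n,Z^n)-\cN(t_n,Z_*^n)$ minus the defects, and
\[
Z^n-Z_*^n=(e_\phi^n,e_\mu^n,\tilde\bv^n,e_r^n,e_q^n;\bar e_\phi^n,\bar e_\mu^n,\bar\bv^n).
\]
By Lemma \ref{lem:start} and \eqref{Wb}, the initial terms in $\cA$ are $O(\tau^4)$ for all four equations. Here we use $\tau|\pi^1|_\sigma^2\lesssim\tau^2\|\nabla e_p^1\|^2+\tau\|\Pi^1\|^2$. For $j=0,1$ we also have
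\begin{equation}\label{ind0}
\|e_\phi^j\|_2+\|e_\mu^j\|+\|\bv^j\|_1\lesssim\tau^{3/2}.
\end{equation}

\emph{Step 1: the unweighted bounds.} Let $\lambda_n=\|e_\phi^n\|_2+\|\bv^n\|_{L^4}+|e_r^n|+|e_q^n|$. Since $\bv^n=P_\bH\tilde\bv^n$, \eqref{interp} gives
\begin{equation}\label{lam}
\lambda_n\le s\beta_n+C_s\alpha_n\qquad\text{for every }s>0 .
\end{equation}
Suppose inductively that the left side of \eqref{ind0} is at most $1$ for all $j<m$. For $n\le m$ the extrapolated entries of $Z^n$ are then bounded. As $\cN$ is linear in the other entries, (N1) gives $\|\cN(t_n,Z^n)-\cN(t_n,Z_*^n)\|\lesssim\|Z^n-Z_*^n\|_{\mathcal Z}$. In particular
\begin{equation}\label{mu}
\|e_\mu^n\|_i\lesssim\|(A+\gamma)e_\phi^n\|_i+\|\bar e_\phi^n\|_2+|e_r^n|+\tau^2,\qquad i=0,1 .
\end{equation}
We eliminate $e_\mu$ by \eqref{mu} with $i=0$, and use (N2) for the first two sources:
\begin{equation}\label{src}
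\|k_\phi^n\|+\|\bk^n\|_{-1}\lesssim\omega_n+\sum_j\lambda_j,\qquad
|k_r^n|+|k_q^n|\lesssim\omega_n+\sum_j(\alpha_j+\beta_j).
\end{equation}
The sums run over $\max(2,n-4)\le j\le n$. The term $\omega_n$ equals $\tau^{3/2}$ for $n\le5$ and $\tau^2$ for $n\ge6$; it accounts for \eqref{ind0} and for the defects. Since $\tau\sum\omega_n^2\lesssim\tau^4$, \eqref{lin1} and Remark \ref{rem:par} give
\begin{align*}
\|e_\phi^m\|_1^2+\|\bv^m\|^2+\tau\sum_{n=2}^m\beta_n^2&\le C\tau^4+C\tau\sum_{n=2}^m\lambda_n^2,\\
|e_r^m|^2+|e_q^m|^2&\le C\tau^4+C_1\tau\sum_{n=2}^m(\alpha_n^2+\beta_n^2).
\end{align*}
Add $C_1+1$ times the first inequality to the second, and choose $s$ small in \eqref{lam}. Then
\begin{equation}\label{gron}
\alpha_m^2+\tau\sum_{n=2}^m\beta_n^2\lesssim\tau^4+\tau\sum_{n=2}^m\alpha_n^2 .
\end{equation}
The same holds at all earlier indices. For small $\tau$, the discrete Gronwall lemma bounds the left side of \eqref{gron} by $C\tau^4$, with $C$ independent of $m$. So $\beta_m\lesssim\tau^{3/2}$, and by \eqref{mu} the bound \eqref{ind0} holds for $j=m$. This closes the induction and shows that $\|Z^n-Z_*^n\|_{\mathcal Z}\lesssim\tau^{3/2}$ for all $n$.

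\emph{Step 2: the weighted bounds.} Write
\[
\cN(t_n,Z^n)-\cN(t_n,Z_*^n)=L^n(Z^n-Z_*^n),\qquad L^n=\int_0^1\partial_Z\cN\big(t_n,sZ^n+(1-s)Z_*^n\big)\,ds .
\]
By Step 1 and Lemma \ref{lem:cons}, the sequences $Z^n,Z_*^n,d_tZ^n,d_tZ_*^n$ are bounded in $\mathcal Z$. Hence $L^n$ and $d_tL^n$ are bounded operators, in the norms of (N1) and (N2). Moreover
\[
d_t\big(L^n(Z^n-Z_*^n)\big)=L^nd_t(Z^n-Z_*^n)+(d_tL^n)(Z^{n-1}-Z_*^{n-1}).
\]
For $n\ge3$ define $\alpha_n',\beta_n',\lambda_n'$ like $\alpha_n,\beta_n,\lambda_n$, with each error $x^n$ replaced by $t_nd_tx^n$. They satisfy \eqref{lam}. Eliminating $d_te_\mu$ by the same product formula, we obtain
\[
t_n\big(\|d_tk_\phi^n\|+\|d_t\bk^n\|_{-1}\big)\lesssim\omega_n'+\sum_j\lambda_j',\qquad
t_n\big(|d_tk_r^n|+|d_tk_q^n|\big)\lesssim\omega_n'+\sum_j(\alpha_j'+\beta_j'),
\]
with sums over $\max(3,n-4)\le j\le n$. For $n\ge7$ we may take $\omega_n'=\tau^2+\sum_{j=n-5}^n(\alpha_j+\beta_j)$. For $n\le6$ we may take $\omega_n'=\tau^{3/2}$, by \eqref{src} and $t_n\le6\tau$. By Step 1, $\tau\sum(\omega_n')^2\lesssim\tau^4$, and $\cA\lesssim\tau^4$ for all four equations. Using \eqref{lin2} in place of \eqref{lin1}, we arrive at \eqref{gron} for the primed quantities, with sums starting at $n=3$. Therefore
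\[
(\alpha_m')^2+\tau\sum_{n=3}^m(\beta_n')^2\lesssim\tau^4 .
\]
In any Hilbert space, $\delta(t_n\|x^n\|^2)\le\tau\|x^{n-1}\|^2+2\tau t_n\|x^n\|\|d_tx^n\|$. Summing this inequality gives $t_m\beta_m^2\lesssim\tau^4$.

\emph{Step 3: the pressure.} By \eqref{lin},
\[
\|\pi^m\|_{L^2/\R}\lesssim\|\nabla\pi^m\|_{-1}\lesssim\|D\bv^m\|+\|\tilde\bv^m\|_1+\|\bk^m\|_{-1}.
\]
We have $t_j\|d_t\bv^j\|\lesssim\tau^2$, by Step 2 for $j\ge3$ and by Step 1 for $j\le2$. So the first term is $O(\tau^2/t_m)$. The other two are $O(\tau^2t_m^{-1/2})$, by Step 2 and \eqref{src}.
\end{proof}

The main result now follows.

\begin{theorem}\label{thm:main}
Let $d=2$ or $3$, assume \eqref{reg}, and let $\Lambda$ be as in case (a), (b) or (c). For every $\tau=T/N$ with $N\ge2$ and all $1\le m\le N$, the solution of \eqref{scheme} satisfies
\begin{align}
\|e_\phi^m\|_1+\|e_\bu^m\|+|e_r^m|+|e_q^m|+\Big(\tau\sum_{n=1}^m\|e_\mu^n\|_1^2\Big)^{1/2}+t_m^{1/2}\|e_\mu^m\|_1&\le C\tau^2,\label{main1}\\
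\Big(\tau\sum_{n=1}^m\|e_\bu^n\|_1^2\Big)^{1/2}+t_m^{1/2}\|e_\bu^m\|_1+t_m\|e_p^m\|_{L^2/\R}&\le C\Lambda\tau^2,\label{main2}
\end{align}
where $C$ is independent of $\tau$ and $m$. More precisely, for small $\tau$ and $m\ge2$,
\begin{equation}\label{main3}
t_m^{1/2}\big(\|e_\bu^m+\bW^m\|_1+\|\tilde e_\bu^m+\bW^m-\sigma\nabla Rz^m\|_1\big)+t_m\|e_p^m+\Pi^m\|_{L^2/\R}\le C\tau^2 .
\end{equation}
\end{theorem}
\begin{proof}
Level $1$ is covered by Lemma \ref{lem:start}. For $m\ge2$, \eqref{corr} and \eqref{Uexp} give $e_p^m+\Pi^m=\pi^m$ and, in $H^1$,
\[
e_\bu^m+\bW^m=\bv^m+O(\Lambda\tau^3),\qquad\tilde e_\bu^m+\bW^m-\sigma\nabla Rz^m=\tilde\bv^m+O(\Lambda\tau^3).
\]
Since $\|\bv^m\|_1\lesssim\|\tilde\bv^m\|_1$, Proposition \ref{prop} gives \eqref{main3}. Combining the proposition with \eqref{Wb}, and with \eqref{mu} for $i=1$, gives \eqref{main1} and \eqref{main2}.
\end{proof}

\begin{rem}
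If the nonlinear terms and the unknowns $\phi,\mu,r,q$ are deleted, the proof gives the same velocity and pressure estimates for the rotational scheme for the Stokes equations studied in \cite{GS}. The results of the next section carry over in the same way, apart from Remark \ref{rem:weight}.
\end{rem}

\section{Sharpness of the estimates}
The intermediate velocity is less accurate in $H^1$ than the projected one.

\begin{theorem}\label{thm:74}
Under the hypotheses of Theorem \ref{thm:main}, for $2\le n\le N$,
\[
\Big|\,\|\nabla\tilde e_\bu^n\|-\Big(\frac2{27\nu}\Big)^{1/4}\tau^{7/4}\|\partial_\bn p_t(t_n)\|_\Gamma\Big|\le C\Lambda\tau^2t_n^{-1/2}.
\]
\end{theorem}
\begin{proof}
By \eqref{main3}, \eqref{Wb} and \eqref{slip4},
\[
\|\nabla\tilde e_\bu^n\|=\sigma(2h)^{-1/2}\|\partial_\bn z^n\|_\Gamma+O(\Lambda\tau^2t_n^{-1/2}).
\]
Now use $z^n=\tau p_t(t_n)+O(\tau^2)$ in $W^{2,4}$, and $\tau\sigma(2h)^{-1/2}=(2/(27\nu))^{1/4}\tau^{7/4}$.
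\end{proof}

Next we show that in a convex polygon the condition in case (b) is necessary for second order.

\begin{theorem}\label{thm:log}
Let $\Omega$ be a convex polygon and assume \eqref{reg}. Suppose that $\nabla p_t(x_0,t_*)\ne0$ for a vertex $x_0$ and some $t_*\in(0,T]$. Then there is $c>0$ such that, for small $\tau$ and $|t_n-t_*|\le\tau$,
\[
\|\nabla e_\bu^n\|\ge c\tau^2|\log\tau|^{1/2},\qquad\|e_p^n\|_{L^2/\R}\ge c\tau^2|\log\tau|^{1/2}.
\]
\end{theorem}
\begin{proof}
We use case (c). Let $z=z^n/\tau$, $\bg=\nabla z$ and $\bw=\cW z$. By \eqref{main3}, it suffices to bound $\|\nabla\bw\|$ and $\|\cP z\|$ from below by $c|\log h|^{1/2}$.

Let $\bt_1,\bt_2$ be the unit vectors along the edges issuing from $x_0$, and let $\bg_0=\nabla p_t(x_0,t_*)$. Since $\bt_1,\bt_2$ are linearly independent and $\bg_0\ne0$, we have $(\bg_0\cdot\bt_1)\bt_1\ne(\bg_0\cdot\bt_2)\bt_2$. As $\tau\to0$, $z\to p_t(t_*)$ in $W^{2,4}\subset C^1(\overline\Omega)$. So there are $s_0,c>0$ such that, for small $\tau$,
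\[
|\bg_{\rm tan}(x_0+s\bt_1)-\bg_{\rm tan}(x_0+s\bt_2)|\ge c,\qquad0<s<s_0 .
\]
Apply the Cauchy-Schwarz inequality on circular arcs centered at $x_0$, and then \eqref{slip2}:
\[
\|\nabla\bw\|^2\gtrsim\int_{\sqrt h}^{s_0}|\bw(x_0+s\bt_1)-\bw(x_0+s\bt_2)|^2\frac{ds}s\ge\frac{c^2}2\log\frac{s_0}{\sqrt h}-C\Lambda^2h^{1/2}.
\]
This is the bound for the velocity.

For the pressure, let $\omega=\curl\bw$. The Stokes equations read $\nu(-\partial_2\omega,\partial_1\omega)=\nabla\cP z$, so $\|\omega\|_{L^2/\R}\lesssim\|\cP z\|$. By \eqref{slip2}, $|\int_\Omega\omega|\lesssim\|\bw\|_\Gamma\lesssim1$. Hence \eqref{X} and \eqref{slip3} give $\|\nabla\bw\|\lesssim1+\|\cP z\|$, which completes the proof.
\end{proof}

\begin{rem}
The solution $\bu=\mathbf 0$, $\phi=1$, $p=tx_1$, with $\bff=(t,0)$, satisfies the hypotheses of Theorem \ref{thm:log} in every convex polygon, and it has $\partial_\bn p_t\not\equiv0$.

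More generally, suppose that $\bu(t)\in C^2(\overline\Omega)$, and let $\ell_1,\ell_2$ be affine functions vanishing on the two edges at a vertex $x_0$. The second-order Taylor polynomial of $\bu$ at $x_0$ has the form $\ell_1\ell_2\mathbf b$ with a constant vector $\mathbf b$, and $\dv\bu=0$ forces $\mathbf b=\mathbf 0$. The Neumann condition gives $\nabla\phi(x_0)=0$. Hence $\nabla p(x_0,t)=\bff(x_0,t)$. For such solutions the logarithm appears exactly when the force varies in time at a vertex. In particular, it is absent in the unforced model of \cite{LS}.
\end{rem}

\begin{rem}\label{rem:weight}
With the present starting step, the weight $t_m$ on the pressure in \eqref{main2} cannot in general be replaced by a smaller power. Add the two velocity substeps at level $1$ and take the divergence. Lemma \ref{lem:start} then gives, in the sense of distributions,
\[
\tau^{-1}\Delta e_p^1\to\dv\big[(r_t/r)\mu\nabla\phi-\partial_t(\mu\nabla\phi-\bu\cdot\nabla\bu)\big]_{t=0}.
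\]
Unless this limit vanishes, $\|e_p^1\|_{L^2/\R}\ge c\tau$. A similar observation for another scheme is made in \cite{HLWZ}. In that case \eqref{main3} and \eqref{Wb} show that the unweighted $\ell^2(L^2)$ pressure error has order exactly $3/2$, and that this loss is caused by the first steps alone.
\end{rem}

\section{Concluding remarks}
For smooth solutions, the rotational splitting in the MSAV scheme causes no loss of order in the projected velocity or the pressure at positive times, apart from a factor $|\log\tau|^{1/2}$ that corners can produce. The boundary layer of the splitting limits the gradient of the intermediate velocity to order $7/4$.

The analysis is semi-discrete in time. Hypothesis \eqref{reg} is stronger than the one used for the first-order scheme in \cite{LS}, and it includes compatibility at $t=0$. We have not tracked the dependence of the constants on $\epsilon$, $\nu$ and $M$, and we do not claim that the weights $t_m^{1/2}$ are optimal. Spatial discretization and domains with reentrant corners are not treated here.

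\appendix
\section{Proof of Lemma \ref{lem:normal}}
\emph{Cases (a) and (b).} Let $\varrho=1$ in case (a), and let $\varrho$ be the distance to the set of vertices in case (b). Choose $c>0$ so small that, on $\{\rho<3c\varrho\}$, the field $\nabla\rho$ is Lipschitz in case (a) and locally constant in case (b). Put $\ba=\chi(\rho/\varrho)\nabla\rho$, where $0\le\chi\le1$ is smooth, equal to $1$ on $[0,c]$ and to $0$ on $[2c,\infty)$. Then
\[
\ba=-\bn\ \text{ on }\Gamma,\qquad|\nabla\ba|\lesssim1/\varrho,\qquad|\ba-\nabla\rho|\lesssim\rho/\varrho .
\]
Since $\theta\rho\le h$, the quantity to be estimated is at most $C\|\bg/\varrho\|$. This is $O(\|z\|_{2,4})$. In case (b) the reason is that $W^{1,4}\subset C^{0,1/2}$ in two dimensions, so $|\bg|\lesssim\varrho^{1/2}\|z\|_{2,4}$.

\medskip\noindent\emph{Case (c).} Since $\|\bg\|_{L^\infty}\lesssim\|z\|_{2,4}$, it suffices to find $\ba$ with $|\ba|\le1$ and
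\begin{equation}\label{goal}
\|\nabla\ba\|^2\lesssim1+|\log h|,\qquad\|\theta(\ba-\nabla\rho)\|^2\lesssim h^2,\qquad\|\ba+\bn\|_\Gamma^2\lesssim h .
\end{equation}

Extend $\rho$ to $\R^d$ as the signed distance, negative outside $\Omega$. It is concave, so the total variation measure of its Hessian satisfies $|\nabla^2\rho|\le C(-\Delta\rho)$. Let $\ell(s)$ be the perimeter of the convex set $\{\rho>s\}$. Place the origin at the center of a ball of radius $r_0$ contained in $\Omega$. Then
\[
(1-s/r_0)\Omega\subset\{\rho>s\}\quad(0\le s<r_0),\qquad\{\rho>-s\}\subset(1+s/r_0)\Omega\quad(s\ge0).
\]
Perimeter is monotone on convex sets. Hence $\ell$ is nonincreasing, and $|\ell(s)-|\Gamma||\lesssim|s|$ when $s$ is bounded below.

For $0<s\le2\operatorname{diam}\Omega$, let $\chi$ equal $1$ on $[-3s,3s]$, vanish outside $[-6s,6s]$, and be linear on the two remaining intervals. The coarea formula gives
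\begin{equation}\label{hess}
|\nabla^2\rho|\big(\{|\rho|<3s\}\big)\lesssim\int\chi(\rho)\,d(-\Delta\rho)=\int_\R\chi'\ell\le\ell(-6s)-\ell(6s)\lesssim s .
\end{equation}
Let $\ba_s$ be the convolution of $\nabla\rho$ with a standard mollifier supported in a ball of radius $s$. Then $|\ba_s|\le1$ and $|\nabla\ba_s|\lesssim1/s$. By \eqref{hess} and the usual estimates for mollified $BV$ functions,
\[
\int_{\{0<\rho<2s\}}|\nabla\ba_s|\lesssim s,\qquad\int_{\{0<\rho<2s\}}|\ba_s-\nabla\rho|\lesssim s^2 .
\]

Put $s_j=2^jh$ for $0\le j\le J$, where $J\lesssim1+|\log h|$ is the least index with $s_J\ge\max\rho$. On $\Omega_0=\{0<\rho\le h\}$ set $\ba=\ba_h$. On $\Omega_j=\{s_{j-1}<\rho\le s_j\}$ set
\[
\ba=(2-\rho/s_{j-1})\,\ba_{s_{j-1}}+(\rho/s_{j-1}-1)\,\ba_{s_j}.
\]
This field is Lipschitz, $|\ba|\le1$, and
\[
\sup_{\Omega_j}|\nabla\ba|\lesssim s_j^{-1},\qquad\int_{\Omega_j}|\nabla\ba|\lesssim s_j,\qquad\int_{\Omega_j}|\ba-\nabla\rho|\lesssim s_j^2 .
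\]
Each layer contributes $O(1)$ to $\|\nabla\ba\|^2$, which proves the first bound in \eqref{goal}. Since $\theta\le\exp(-2^{j-1})$ on $\Omega_j$ for $j\ge1$, we also get
\[
\int_\Omega\theta|\nabla\ba|\lesssim h,\qquad\int_\Omega\theta|\ba-\nabla\rho|\lesssim h^2 .
\]
The second bound in \eqref{goal} follows, because $|\ba-\nabla\rho|\le2$.

Finally, $h^{-1}\int_\Omega\theta=h^{-1}\int_0^\infty e^{-s/h}\ell(s)\,ds\ge|\Gamma|-Ch$. The divergence theorem for $\theta\ba$ therefore gives
\[
\frac12\|\ba+\bn\|_\Gamma^2\le\int_\Gamma(1+\ba\cdot\bn)=|\Gamma|-\frac1h\int_\Omega\theta+\frac1h\int_\Omega\theta(\nabla\rho-\ba)\cdot\nabla\rho+\int_\Omega\theta\dv\ba\lesssim h .
\]
This is the third bound. \qed

\end{document}
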